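\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal integrability of stable and extremal solutions of quasilinear elliptic problems with a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We determine the integrability of the stable solutions of $-\Delta_pv=h(v)$ in the dimensions $N>p+4p/(p-1)$, where no $L^\infty$ estimate holds. For $p\ge2$ and every $h\in C^1$, they satisfy an interior estimate in the Marcinkiewicz space $L^{q_0,\infty}$, where
\[
q_0=\frac{Np}{N-p-2-2\sqrt{(N-1)/(p-1)}}.
\]
This exponent is optimal. For general $h$ it was known only for radial solutions, even when $p=2$. The estimate applies to the extremal solution of $-\Delta_pv=\lambda(1+g(v))^{p-1}$, locally in any smooth domain and globally in a strictly convex one. When $p>3/2$ and $N$ is large, we also find the optimal integrability of its gradient.\medskip

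\textbf{R\'esum\'e}

\textbf{Int\'egrabilit\'e optimale des solutions stables et extr\'emales de probl\`emes elliptiques quasilin\'eaires avec terme de source.} Pour $p\ge2$ et $N>p+4p/(p-1)$, les solutions stables de $-\Delta_pv=h(v)$ v\'erifient une estimation int\'erieure dans $L^{q_0,\infty}$, quelle que soit $h\in C^1$. L'exposant $q_0$ est celui du cas radial, et il est optimal.\medskip

{\Large Version fran\c{c}aise abr\'eg\'ee}\medskip

Soient $N>p+4p/(p-1)$ et $\alpha=N/q_0$. La fonction $|x|^{-\alpha}-1$ est une solution extr\'emale dans la boule unit\'e. Nous montrons qu'\`a l'int\'erieur du domaine, aucune solution stable n'est moins int\'egrable qu'elle.\medskip

\textbf{Th\'eor\`eme 1} \textit{Si $p\ge2$, toute solution stable de $-\Delta_pv=h(v)$ dans $B_1$, de moyenne $\bar v$ sur $B_{1/2}$, v\'erifie}
\[
\|v-\bar v\|_{L^{q_0,\infty}(B_{1/2})}\le C(N,p)\|\nabla v\|_{L^p(B_1)}.
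\]

\textbf{Th\'eor\`eme 2} \textit{Si $p\ge2$, si $g$ est croissante et surlin\'eaire et si $\Omega$ est strictement convexe, la solution extr\'emale de $-\Delta_pv=\lambda(1+g(v))^{p-1}$ appartient \`a $L^{q_0,\infty}(\Omega)$.}\medskip

La preuve utilise la norme $\ell^s$, avec $s>2$, d'une famille de fonctions test centr\'ees en des points arbitraires.

\section{Introduction and main results}

Let $1<p<N$, and let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary. We consider the problem
\begin{equation}\label{PV}
-\Delta_pv=\lambda(1+g(v))^{p-1}\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
where $g\in C^1([0,\infty))$ is nondecreasing, $g(0)=0$ and $g(t)/t\to\infty$ as $t\to\infty$. The supremum $\lambda^*$ of the parameters for which a bounded solution exists is positive and finite. For $0<\lambda<\lambda^*$ there is a minimal solution $\underline v_\lambda\in C^1(\overline\Omega)$, see \cite{CaSa}. We study the regularity of the extremal function $v^*=\sup_{\lambda<\lambda^*}\underline v_\lambda$.

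For $g$ convex near infinity, Abdel Hamid and Bidaut-V\'eron \cite{AB} proved that $v^*$ is bounded if $N<pp'$ and has finite energy if $N<p(1+p')$; they also allow a weight in the equation. When $p\ge2$, interior boundedness is now known in the optimal range $N<p+4p'$. This is due to Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} for $p=2$, and to Cabr\'e, Miraglio and Sanch\'on \cite{CMS} for $p>2$.

Here we ask how singular $v^*$ can be above this threshold. \textbf{We assume throughout that} $N>p+4p'$, and we set
\begin{equation}\label{exp}
a=\sqrt{\frac{N-1}{p-1}},\qquad \alpha=\frac{N-p-2-2a}{p}>0,\qquad q_0=\frac N\alpha,\qquad q_1=\frac N{\alpha+1}.
\end{equation}
If $\Omega$ is the unit ball and $1+g(t)=(1+t)^{1+p'/\alpha}$, then
\begin{equation}\label{ex}
v^*(x)=|x|^{-\alpha}-1,
\end{equation}
see \cite{BrVa}, \cite{CaSa}. In this example $v^*\notin L^{q_0}$ and $|\nabla v^*|\notin L^{q_1}$. Conversely, for any nonlinearity, \textbf{radial} stable solutions lie in $L^q$ for $q<q_0$, see \cite{CaCa}, \cite{CCS}, and \cite{Vi} for sharp pointwise bounds when $p=2$.

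Without symmetry and for a general nonlinearity, the exponents known to us are smaller. Geometric Sobolev inequalities give $q=Np/(N-p-2)$, see \cite{CaSa2}, \cite{CasSa}. The Morrey estimates of \cite{CFRS}, \cite{CMS} give $q<p+p/\alpha$, and the endpoint was reached for $p=2$ in \cite{PZZ}. These Morrey estimates have the scaling of (\ref{ex}). However, they treat one ball at a time, so they do not give a sharp bound on the number of balls in which $v$ is large. Estimates whose exponents depend on the behaviour of the nonlinearity can be found in \cite{CaSa}, \cite{FF}.\medskip

\noindent\textbf{Some approximate values for} $p=2$.
\[
\begin{array}{c|ccc}
N& 2N/(N-4)&2+2/\alpha&q_0\\ \hline
11&3.14&7.92&32.57\\
17&2.62&2.80&6.80\\
37&2.24&2.19&3.52
\end{array}
\]

We prove that the radial exponent $q_0$ holds without symmetry. The estimates are local and concern the equation
\begin{equation}\label{eq}
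-\Delta_pv=h(v)\quad\text{in }B_1,
\end{equation}
where $B_\rho=B(0,\rho)$, $h\in C^1(\mathbb R)$, and $v\in C^1(B_1)\cap W^{1,p}(B_1)$ is a weak solution. On the open set $U=\{\nabla v\ne0\}$ we put
\[
m=|\nabla v|^p,\qquad \nu=\frac{\nabla v}{|\nabla v|},\qquad A=I+(p-2)\nu\otimes\nu,\qquad |Y|_A^2=AY\cdot Y.
\]
We call $v$ \textbf{stable} if
\begin{equation}\label{stab}
\int h'(v)\xi^2\,dx\le\int|\nabla v|^{p-2}|\nabla\xi|_A^2\,dx
\end{equation}
for every Lipschitz function $\xi$ with compact support in $U$. This is implied by the definitions in \cite{CaSa}, \cite{CFRS}, \cite{CMS}. Since $v\in C^2(U)$, we can define a measure carried by $U$:
\[
d\mu=mK\,dx,\qquad K=\sum_{i=1}^N|\nabla\nu_i|_A^2 .
\]
It controls the curvature of the level sets of $v$. Some statements use the condition
\begin{equation}\label{H}
(2p-3)a^2>4a+p+3 .
\end{equation}
It means $N\ge27$ if $p=2$ and $N\ge11$ if $p=3$. It always holds if $p\ge4$, and it holds for large $N$ if $p>3/2$.

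The first result estimates $\mu$ on many balls at once.

\begin{theorem}\label{T1}
Assume that $p\ge2$, or that (\ref{H}) holds. There exist
\[
s>s_0:=\frac{2N}{p+2+2a}>2
\]
and $C>0$, depending only on $N$ and $p$, with the following property. For every stable solution of (\ref{eq}) and every finite family of balls $B(z_i,\rho_i)\subset B_{3/4}$,
\begin{equation}\label{cov}
\mu\Big(\bigcup_iB(z_i,\rho_i)\Big)\le C\Big(\sum_i\rho_i^{as}\Big)^{2/s}\int_{B_1}|\nabla v|^p\,dx .
\end{equation}
Under (\ref{H}) one can take $s>N/(a+1)$.
\end{theorem}

Adding up estimates on single balls would give (\ref{cov}) with $s=2$ only. The gain in $s$ leads to the main result, which needs \textbf{no sign, monotonicity or convexity} of $h$.

\begin{theorem}\label{T2}
Assume that $p\ge2$, or that (\ref{H}) holds. Let $v$ be a stable solution of (\ref{eq}), with mean $\bar v$ on $B_{1/2}$. Then
\begin{equation}\label{main}
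\|v-\bar v\|_{L^{q_0,\infty}(B_{1/2})}\le C(N,p)\|\nabla v\|_{L^p(B_1)}.
\end{equation}
\end{theorem}

For the gradient we obtain the following.

\begin{theorem}\label{T3}
Assume (\ref{H}), and let $h$ be nonnegative and nondecreasing. Then every stable solution of (\ref{eq}) satisfies
\[
\|\nabla v\|_{L^{q_1,\infty}(B_{1/2})}\le C(N,p)\|\nabla v\|_{L^p(B_1)}.
\]
\end{theorem}

We then return to problem (\ref{PV}), where $g$ need not be convex. We call $\Omega$ strictly convex if the principal curvatures of $\partial\Omega$ are positive.

\begin{theorem}\label{T4}
Assume that $p\ge2$, or that (\ref{H}) holds.

(i) In any smooth bounded domain, $v^*\in W^{1,p}_{loc}(\Omega)\cap L^{q_0,\infty}_{loc}(\Omega)$. Under (\ref{H}), also $|\nabla v^*|\in L^{q_1,\infty}_{loc}(\Omega)$.

(ii) If $\Omega$ is strictly convex, these conclusions hold globally in $\Omega$.
\end{theorem}

\begin{remark}
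Example (\ref{ex}) shows that $q_0$ and $q_1$ are \textbf{optimal}, and that the Marcinkiewicz spaces cannot be replaced by the Lebesgue spaces with the same exponents. For $p=2$ and every $N\ge11$ we get $q_0=2N/(N-4-2\sqrt{N-1})$.

Estimate (\ref{main}) also bounds $\rho^{q\alpha-N}\int_{B(z,\rho)\cap B_{1/2}}|v-\bar v|^q$ for all $q<q_0$. The choice $q=p+p/\alpha$ gives, for $p\ge2$, the endpoint Morrey estimate left open in \cite{CMS}.
\end{remark}

\begin{remark}
We do not obtain the optimal gradient estimate when (\ref{H}) fails, nor Theorem \ref{T2} when $p<2$ and (\ref{H}) fails. We do not treat the boundary of nonconvex domains, or the weights of \cite{AB}.
\end{remark}

\section{Proofs of the main results}

We start from two known test functions. The first, $|\nabla v|\phi$, gives the inequality of Sternberg and Zumbrun \cite{SZ}, extended to general $p$ in \cite{FSV}. It was combined with Hardy inequalities on the level sets in \cite{Ca}, \cite{Mi}. The second, $(x\cdot\nabla v)|x|^{-\beta}$, comes from \cite{CFRS}, \cite{CMS}. We write both computations as pointwise identities and mix them. The new step is to take the $\ell^s$ norm of the resulting functions over all the centres.

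Until the proof of Theorem \ref{T4}, $v$ is a nonconstant stable solution of (\ref{eq}), and $p\ge2$ or (\ref{H}) holds. Multiplying $v$ by a positive constant and changing $h$ accordingly, we assume that $\int_{B_1}|\nabla v|^p=1$. The positive constants $c,C$ depend only on $N$ and $p$. Integrals containing $m$ are taken over $U$.

By elliptic regularity, $v\in W^{3,k}_{loc}(U)$ for all $k<\infty$. In $U$ we set
\[
\Pi=I-\nu\otimes\nu,\qquad S=\frac{\Pi\,D^2v\,\Pi}{|\nabla v|},\qquad \tau=\Pi\nabla\log|\nabla v|.
\]
Then $\partial_j\nu_i=S_{ij}+\tau_i\nu_j$, so that
\[
\dv\nu=\tr S,\qquad K=|S|^2+(p-1)|\tau|^2.
\]
For a function $\zeta$ and a vector field $J$, define
\[
\Dv J=\frac1m\dv(mJ),\qquad E(\zeta,J)=K\zeta^2-|\nabla\zeta|_A^2+\Dv J .
\]
The first lemma collects known facts in the form that we need; for (i) see also \cite{DS}.

\begin{lemma}\label{L1}
(i) The functions $\chi_\varepsilon=\min\{1,(|\nabla v|/\varepsilon-1)^+\}$ satisfy $m|\nabla\chi_\varepsilon|^2\to0$ in $L^1_{loc}(B_1)$ as $\varepsilon\to0$.

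(ii) For every Lipschitz function $\phi$ with compact support in $B_1$,
\begin{equation}\label{SZ}
\int mK\phi^2\le\int m|\nabla\phi|_A^2 .
\end{equation}

(iii) Fix $z\in\mathbb R^N$ and let $X=x-z$, $w=X\cdot\nu$ and $G=wA\nabla w+X-pw\nu$. Then, a.e. in $U$,
\begin{gather}
\Dv(\Pi X)=N-1-w\tr S+(p-1)X\cdot\tau,\label{id1}\\
E(w,G)=N-p.\label{id2}
\end{gather}
\end{lemma}

\textbf{Proof.} Let $L\xi=\dv(|\nabla v|^{p-2}A\nabla\xi)+h'(v)\xi$, so that $L(\partial_iv)=0$ in $U$.

(i) We test this equation with $\phi^2(\pm\partial_iv-\varepsilon)^+$, where $\phi\in C_c^\infty(B_1)$; these functions have compact support in $U$. Using Young's inequality and letting $\varepsilon\to0$, we get
\[
\int_U|\nabla v|^{p-2}|D^2v|^2\phi^2\le C\int\big(|\nabla v|^p|\nabla\phi|^2+|h'(v)||\nabla v|^2\phi^2\big)<\infty .
\]
Now $m|\nabla\chi_\varepsilon|^2\le4|\nabla v|^{p-2}|D^2v|^2\mathbf 1_{\{\varepsilon<|\nabla v|<2\varepsilon\}}$, and (i) follows.

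(ii) Since $\partial_iv=|\nabla v|\nu_i$, we have
\[
0=|\nabla v|L(\partial_iv)=\nu_i|\nabla v|L|\nabla v|+m\Dv(A\nabla\nu_i).
\]
Multiplying by $\nu_i$, summing and using $|\nu|=1$, we find
\begin{equation}\label{hm}
|\nabla v|\,L|\nabla v|=mK,\qquad\text{hence}\qquad\Dv(A\nabla\nu_i)=-K\nu_i .
\end{equation}
If $\phi$ has compact support in $U$, the first identity and (\ref{stab}) with $\xi=|\nabla v|\phi$ give (\ref{SZ}). In general we use $\phi\chi_\varepsilon$ and (i).

(iii) Put $V=\sum_iX_i\nabla\nu_i=SX+(X\cdot\tau)\nu$, so that $\nabla w=\nu+V$. Then
\[
\dv(\Pi X)=N-1-X\cdot\tau-w\tr S,\qquad \Pi X\cdot\nabla\log m=pX\cdot\tau,
\]
which proves (\ref{id1}). By (\ref{hm}), $\Dv(AV)=\tr S-Kw$. Therefore
\[
\Dv(wAV)=w\tr S-Kw^2+|V|_A^2+(p-1)X\cdot\tau .
\]
We add (\ref{id1}). Since $G=wAV+\Pi X$ and
\[
|\nabla w|_A^2=|V|_A^2+2(p-1)X\cdot\tau+p-1,
\]
we obtain (\ref{id2}).\fin

We now construct the test function attached to one centre. Let
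\[
b=(p-1)a-p-1,\qquad \kappa=(2p-3)a^2-4a-p-3 .
\]
Since $N-1=(p-1)a^2$, we have
\begin{equation}\label{bk}
p\alpha=(a+1)b,\qquad \kappa=(a+1)(b-2)+(p-2)a^2 .
\end{equation}
Thus $b>0$, and (\ref{H}) means $\kappa>0$. If $\kappa\le0$, then $p\ge2$ by assumption, so $b\le2$. We define
\[
\delta=1\ \text{ if }\kappa>0,\qquad \delta=b/4\ \text{ if }\kappa\le0,\qquad\gamma=1-\delta .
\]
For fixed $z$ we write, in $U\setminus\{z\}$,
\begin{gather*}
r=|X|,\qquad\omega=X/r,\qquad t=\omega\cdot\nu,\qquad\sigma=|\Pi\omega|=\sqrt{1-t^2},\\
D=|rS-t\Pi|^2+(p-1)|r\tau+\Pi\omega|^2,\qquad\Theta=\delta+\gamma t^2=1-\gamma\sigma^2 .
\end{gather*}
Both $D$ and $\sigma$ vanish when $v$ is radial about $z$. Finally we set
\[
\zeta_z=r^{-a}\sqrt\Theta,\qquad J_z=r^{-2a-2}(2\delta\,\Pi X+\gamma G).
\]

\begin{lemma}\label{L2}
(i) $|J_z|\le C\zeta_z^2(\sqrt D+\sigma)/r$ and $|\nabla\zeta_z|\le C\zeta_z(\sqrt D+1)/r$.

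(ii) If $\kappa>0$, then $E(\zeta_z,J_z)=r^{-2a-2}(D+\kappa\sigma^2)$.

(iii) If $\kappa\le0$, then $E(\zeta_z,J_z)\ge c\,r^{-2a-2}(D+\sigma^2)$. Moreover, there is $M=M(N,p)$ such that
\begin{equation}\label{M}
A^{-1}J_z\cdot J_z\le M\zeta_z^2E(\zeta_z,J_z)\qquad\text{and}\qquad (s_0-2)^2M<4 .
\end{equation}
\end{lemma}

\textbf{Proof.} (i) Let $Y=r\nabla t=\nu+V-t\omega$. Then
\[
Y=(rS-t\Pi)\Pi\omega+\big((r\tau+\Pi\omega)\cdot\Pi\omega\big)\nu,
\]
and consequently
\begin{equation}\label{Y}
|Y|_A^2\le\sigma^2D .
\end{equation}
From $G=r(tAV+\Pi\omega)$ and $V=Y-\sigma^2\nu+t\Pi\omega$ we get
\begin{equation}\label{J}
r^{2a+1}J_z=\gamma tAY+Z,\qquad Z=(1+\Theta)\Pi\omega-(p-1)\gamma t\sigma^2\nu .
\end{equation}
Since $\delta\le\Theta\le1$, these formulas give (i).

(ii) By (\ref{id1}),
\begin{align*}
r^{2a+2}E(r^{-a},2r^{-2a-2}\Pi X)={}&r^2K-a^2\big(\sigma^2+(p-1)t^2\big)-4(a+1)\sigma^2\\
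&+2(N-1)-2rt\tr S+2(p-1)r\,\omega\cdot\tau .
\end{align*}
We complete the squares in $S$ and $\tau$, using $|\Pi|^2=N-1=(p-1)a^2$. For either sign of $\kappa$ this gives
\begin{equation}\label{E1}
r^{2a+2}E(r^{-a},2r^{-2a-2}\Pi X)=D+\kappa\sigma^2 .
\end{equation}
This proves (ii), since then $\delta=1$.

(iii) For any smooth $\eta$, identity (\ref{id2}) gives
\[
E(\eta w,\eta^2G)=(N-p)\eta^2-w^2|\nabla\eta|_A^2+2\eta\nabla\eta\cdot(X-pw\nu).
\]
With $\eta=r^{-a-1}$ we obtain
\begin{align}
r^{2a+2}E(r^{-a}t,r^{-2a-2}G)&=N-p-(a+1)^2t^2\big(1+(p-2)t^2\big)\nonumber\\
&\quad-2(a+1)(1-pt^2)\nonumber\\
&=\sigma^2\big(p\alpha+(p-2)(a+1)^2t^2\big).\label{E2}
\end{align}
Lagrange's identity gives
\[
\delta|\nabla r^{-a}|_A^2+\gamma|\nabla(r^{-a}t)|_A^2-|\nabla\zeta_z|_A^2=\delta\gamma\,r^{-2a-2}|Y|_A^2/\Theta .
\]
Since $p\ge2$, (\ref{bk}) yields
\[
\delta\kappa+\gamma p\alpha\ge(a+1)(b-2\delta)=p\alpha/2.
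\]
Adding $\delta$ times (\ref{E1}) and $\gamma$ times (\ref{E2}), we conclude that
\begin{equation}\label{E3}
r^{2a+2}E(\zeta_z,J_z)\ge\delta D+\frac{\delta\gamma|Y|_A^2}{\Theta}+\frac{p\alpha}2\sigma^2 .
\end{equation}
This is the first assertion.

If $\sigma=0$, then $J_z=0$. If $\sigma>0$, then (\ref{Y}) and $\Theta+\gamma\sigma^2=1$ show that the right side of (\ref{E3}) is at least
\[
\frac{\delta|Y|_A^2}{\sigma^2\Theta}+\frac{p\alpha}2\sigma^2 .
\]
Since $(1+\Theta)^2=4\Theta+\gamma^2\sigma^4$ and $\Theta\ge\max(\delta,\gamma t^2)$, we have
\[
\frac{A^{-1}Z\cdot Z}{\Theta}=\sigma^2\Big(4+\frac{\gamma^2\sigma^2(1+(p-2)t^2)}{\Theta}\Big)\le\sigma^2\Big(p+2+\frac{\gamma^2}\delta\Big).
\]
We apply the triangle inequality to (\ref{J}), then the Cauchy--Schwarz inequality and the bound $t^2\sigma^2\le1/4$. This gives the first inequality in (\ref{M}), with
\[
M=\frac{\gamma^2}{4\delta}+\frac2{p\alpha}\Big(p+2+\frac{\gamma^2}\delta\Big).
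\]

Let $\ell=a+1$. Then $(s_0-2)/2=\ell b/(p+2\ell)$. Using $\delta=b/4$, $b\le2$ and $b\gamma^2\le4\delta\gamma\le1$, we find
\[
\frac{(s_0-2)^2}4M=\frac{\ell^2b\gamma^2+\ell(8+2pb+b^2/2)}{(p+2\ell)^2}\le\frac{\ell^2+10\ell+4p\ell}{4\ell^2+p^2+4p\ell}.
\]
It remains to check that $10\ell-3\ell^2<p^2$. If $\ell\ge3$, the left side is at most $3$. If $\ell<3$, then $p>3$, because $b>0$ means $\ell>2p'$; and the left side never exceeds $25/3$.\fin

Next we superpose the centres. Given finitely many balls $B(z_i,\rho_i)$, we put $\zeta_i=\rho_i^a\zeta_{z_i}$, $J_i=\rho_i^{2a}J_{z_i}$, $d=\min_i|x-z_i|$, and
\[
\zeta=\Big(\sum_i\zeta_i^s\Big)^{1/s},\qquad J=\sum_i(\zeta_i/\zeta)^{s-2}J_i,\qquad \mathcal E=E(\zeta,J).
\]

\begin{lemma}\label{L3}
There is $s=s(N,p)>s_0$, with $s>N/(a+1)$ if $\kappa>0$, such that a.e. in $U$
\begin{gather}
\mathcal E\ge0,\qquad|J|\le C\zeta\sqrt{\mathcal E},\qquad|\nabla\zeta|\le C\big(\sqrt{\mathcal E}+\zeta\sqrt K\big),\label{S1}\\
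|J|+\zeta|\nabla\zeta|\le C\zeta^2\big(\sqrt K+1/d\big).\label{S2}
\end{gather}
The constants do not depend on the balls or on their number.
\end{lemma}

\textbf{Proof.} An index $i$ refers to the centre $z_i$. Let $\pi_i=(\zeta_i/\zeta)^s$ and $R_i=\nabla\log(\zeta_i/\zeta)$. Then $\sum_i\pi_i=1$ and $\sum_i\pi_iR_i=0$, so
\[
\sum_i\pi_i|\nabla\log\zeta_i|_A^2=|\nabla\log\zeta|_A^2+\sum_i\pi_i|R_i|_A^2 .
\]
Computing $\Dv J$ by the product rule, we obtain
\begin{equation}\label{sup}
\frac{\mathcal E}{\zeta^2}=T+\sum_i\pi_i\Big(|R_i|_A^2+(s-2)\frac{R_i\cdot J_i}{\zeta_i^2}\Big),\qquad T=\sum_i\pi_i\frac{E(\zeta_i,J_i)}{\zeta_i^2}.
\end{equation}
We claim that $\mathcal E\ge c\,\zeta^2T$ for a suitable $s$.

Suppose first that $\kappa\le0$. By (\ref{M}) we can choose $s>s_0$ with $(s-2)^2M<4$. Young's inequality and (\ref{M}) show that the sum following $T$ in (\ref{sup}) is at least $-(s-2)^2MT/4$. This proves the claim.

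Suppose now that $\kappa>0$. We have
\[
2(N-3a-3)=\kappa+(a-1)^2+p-2>0.
\]
The inequality is clear if $p\ge2$; if $p<2$, then $\kappa>0$ forces $a>4$. Hence we can choose $s$ with
\[
s_0<\frac N{a+1}<s<\frac{N-3}a .
\]
Let $y_i=\omega_i/r_i$, $\bar y=\sum_i\pi_iy_i$ and $\mathcal V=\sum_i\pi_i|\Pi(y_i-\bar y)|^2$. Here $R_i=-a(y_i-\bar y)$ and $J_i=2\zeta_i^2\Pi y_i$. Thus (\ref{sup}) gives
\[
\mathcal E/\zeta^2\ge T-\big(2a(s-2)-a^2\big)\mathcal V .
\]
By Lemma \ref{L2}(ii),
\[
T\ge\sum_i\pi_i\big((p-1)|\tau+\Pi y_i|^2+\kappa|\Pi y_i|^2\big)\ge(p-1+\kappa)\mathcal V .
\]
The claim follows, because
\[
(p-1+\kappa)-\big(2a(s-2)-a^2\big)=2(N-3-as)>0 .
\]

In both cases Lemma \ref{L2} now gives
\[
\mathcal E\ge c\,\zeta^2\sum_i\pi_i\frac{D_i+\sigma_i^2}{r_i^2}.
\]
We have $J=\zeta^2\sum_i\pi_iJ_i/\zeta_i^2$ and $\nabla\zeta=\zeta\sum_i\pi_i\nabla\log\zeta_i$. Moreover,
\[
1\le\sigma_i+|t_i|\le\sigma_i+\sqrt{D_i}+r_i\sqrt K,\qquad\sqrt{D_i}\le C(1+r_i\sqrt K).
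\]
So (\ref{S1}) and (\ref{S2}) follow from Lemma \ref{L2}(i) and the Cauchy--Schwarz inequality.\fin

We also need a standard summation argument.

\begin{lemma}\label{L4}
Let $\beta,\varepsilon>0$ and $k=N/(\beta+\varepsilon)\ge1$. Suppose that the nonnegative functions $f_j$ on $B_{1/2}$, $j\ge0$, satisfy
\[
\|f_j\|_{L^\infty}\le C_02^{j\beta},\qquad\|f_j\|_{L^k}\le C_02^{-j\varepsilon}.
\]
Then $\sum_jf_j$ is bounded in $L^{N/\beta,\infty}(B_{1/2})$ in terms of $N,\beta,\varepsilon,C_0$.
\end{lemma}

\textbf{Proof.} For large $y$, choose $n$ such that $2^{n\beta}$ is comparable to $y$ and $\sum_{j\le n}f_j\le y/2$. Apply Chebyshev's inequality to $\sum_{j>n}f_j$. It shows that $|\{\sum_jf_j>y\}|$ is at most a constant times $y^{-k}2^{-n\varepsilon k}$, which is comparable to $y^{-N/\beta}$.\fin

The last lemma uses the classical $P$-function to control the gradient by $\mu$.

\begin{lemma}\label{L5}
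Let $h$ be nonnegative and nondecreasing. Then there is a positive continuous function $W$ on $B_{3/4}$ such that
\[
|\nabla v|^p\le CW^2,\qquad|\nabla W|^2dx\le C\,d\mu,\qquad\|W\|_{W^{1,2}(B_{3/4})}\le C.
\]
\end{lemma}

\textbf{Proof.} Let $k$ be a median of $v$ in $B_{3/4}$. Poincar\'e's inequality gives $\|v-k\|_{L^p(B_1)}\le C$. Since $(k-v)^+$ is $p$-subharmonic, it follows that $k-v\le C$ in $B_{3/4}$. Testing (\ref{eq}) with a cut-off function gives $\int_{B_{3/4}}h(v)\le C$, hence $h(k)\le C$. Therefore, in $B_{3/4}$,
\[
\int_k^vh\ge-h(k)(k-v)^+\ge-C_1,\qquad C_1=C_1(N,p).
\]
Set
\[
P=\frac{|\nabla v|^p}{p'}+\int_k^vh+C_1+1,\qquad W=\sqrt P .
\]
By the Hessian estimate in the proof of Lemma \ref{L1}, $P\in W^{1,2}(B_{3/4})$, and $\nabla P=0$ a.e. outside $U$. In $U$, equation (\ref{eq}) reads
\[
-h(v)=|\nabla v|^{p-1}\big(\tr S+(p-1)\nu\cdot\nabla\log|\nabla v|\big).
\]
Thus $\nabla P=m((p-1)\tau-(\tr S)\nu)$. As $P\ge m/p'$, we get $|\nabla W|^2\le CmK$.

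By (\ref{SZ}), $\mu(B_{3/4})\le C$. Also $W\le C$ on the set where $v\le k$ and $|\nabla v|^p\le4/|B_{3/4}|$, which fills at least a quarter of $B_{3/4}$. Poincar\'e's inequality completes the proof.\fin

\textbf{Proof of Theorem \ref{T1}.} Take $s,\zeta,J,\mathcal E$ from Lemma \ref{L3}. We slightly reduce the growth of $\zeta$ where it is large. For $0<\varepsilon_0\le1/2$, let
\[
\psi=(1+\zeta)^{-\varepsilon_0},\qquad\theta=\frac{\varepsilon_0\zeta}{1+\zeta},\qquad\tilde\zeta=\Phi(\zeta):=\zeta\psi,\qquad\tilde J=\Phi'(\zeta)^2J .
\]
Then $\Phi'(\zeta)=\psi(1-\theta)$ and $\zeta|\Phi''(\zeta)|\le2\theta\psi$. By (\ref{S1}) and Young's inequality,
\begin{align*}
E(\tilde\zeta,\tilde J)&=(\Phi')^2\mathcal E+\big(\Phi^2-\zeta^2(\Phi')^2\big)K+2\Phi'\Phi''\,\nabla\zeta\cdot J\\
&\ge\psi^2\Big(\tfrac14\mathcal E+\theta\zeta^2K-C\theta\big(\mathcal E+\zeta\sqrt{K\mathcal E}\big)\Big)\\
&\ge\tfrac12\theta\tilde\zeta^2K,
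\end{align*}
provided $\varepsilon_0=\varepsilon_0(N,p)$ is small. On $O=\bigcup_iB(z_i,\rho_i)$ we have $\zeta\ge\sqrt\delta$. Hence $E(\tilde\zeta,\tilde J)\ge cK\mathbf 1_O$ a.e. in $U$.

Let $\phi\ge0$ be Lipschitz, with compact support in $U\cap\{d>0\}$. We apply (\ref{SZ}) to $\phi\tilde\zeta$ and integrate $m\phi^2\Dv\tilde J$ by parts. This gives
\[
\int m\phi^2E(\tilde\zeta,\tilde J)\le\int m\Big(\tilde\zeta^2|\nabla\phi|_A^2+2\phi\nabla\phi\cdot(\tilde\zeta A\nabla\tilde\zeta-\tilde J)\Big).
\]
By (\ref{S2}) we deduce
\begin{equation}\label{cac}
\int_O\phi^2\,d\mu\le C\int m\zeta^2\Big(|\nabla\phi|^2+\phi|\nabla\phi|\big(\sqrt K+1/d\big)\Big).
\end{equation}

We now remove the restrictions on the support of $\phi$, keeping $v$ and the balls fixed. The measure $\mu$ is locally finite in $B_1$, by (\ref{SZ}). Using $\phi\chi_\varepsilon$ and Lemma \ref{L1}(i), we extend (\ref{cac}) to functions with compact support in $B_1\cap\{d>0\}$.

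Near a centre we have $\zeta=O(d^{-a})$, and $m$ is bounded. Also $\mu(B(z_i,\varepsilon))=O(\varepsilon^{N-2})$ by (\ref{SZ}). So a cut-off at distance $\varepsilon$ from the centres adds $O(\varepsilon^{N-2-2a})$ to the right side of (\ref{cac}). This tends to $0$, since $N-2-2a=p(\alpha+1)>0$.

We may therefore take $\phi=1$ on $B_{13/16}$, with support in $B_{7/8}$. On the support of $\nabla\phi$ we have $d\ge1/16$ and $\zeta^2\le C(\sum_i\rho_i^{as})^{2/s}$. Finally $\int_{B_{7/8}}m(1+K)\le C$ by (\ref{SZ}), and (\ref{cov}) follows.\fin

\textbf{Proof of Theorem \ref{T2}.} For $x\in B_{1/2}$ and $j\ge4$, write $\mu_j(x)=\mu(B(x,2^{-j}))$. We first show that
\begin{equation}\label{Lth}
\|\mu_j\|_{L^\vartheta(B_{1/2})}\le C_\vartheta\,2^{-j(2a+N/\vartheta)}\qquad\text{whenever}\quad0\le\frac1\vartheta<1-\frac2s .
\end{equation}
Let $\rho=2^{-j}$, and let $\{z_i\}$ be a maximal $\rho$-separated subset of $B_{1/2}$. Number it so that $b_i=\mu(B(z_i,2\rho))$ is nonincreasing. These balls have bounded overlap. Applied to the first $n$ of them, Theorem \ref{T1} gives
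\[
nb_n\le Cn^{2/s}\rho^{2a}.
\]
Thus $(b_n)$ has $\ell^\vartheta$ norm at most $C_\vartheta\rho^{2a}$. The balls $B(z_i,\rho)$ cover $B_{1/2}$, and $\mu_j\le b_i$ on $B(z_i,\rho)\cap B_{1/2}$. This proves (\ref{Lth}).

Next we estimate
\[
e_j(z)=2^{j(N-p)}\int_{B(z,2^{-j})}|\nabla v|^p,\qquad z\in B_{1/2},\quad j\ge5,
\]
by a Hardy inequality of the type used in \cite{Ca}, \cite{Mi}. Let $\varepsilon_1=(p-1)/2$, $r=|x-z|$, and
\[
\eta=\max(r,2^{-j})^{-(N-p+\varepsilon_1)}.
\]
By (\ref{id1}), $\Dv(\eta\Pi X)\ge\eta(\varepsilon_1-Cr\sqrt K)$. Take a cut-off function $\phi$ equal to $1$ on $B(z,1/32)$ and supported in $B(z,1/16)$. We multiply by $m\phi^2\chi_\varepsilon^2$, integrate by parts, use Young's inequality and let $\varepsilon\to0$. We obtain
\[
\int m\eta\phi^2\le C\int m\eta r^2\big(K\phi^2+|\nabla\phi|^2\big).
\]
A decomposition into dyadic annuli then gives
\begin{equation}\label{ej}
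e_j\le C2^{-j\varepsilon_1}\Big(1+\sum_{i=4}^j2^{i\varepsilon_1}\,2^{i(N-p-2)}\mu_i\Big).
\end{equation}

We have $N-p-2=2a+p\alpha$ and $1-2/s>1-2/s_0=p\alpha/N$. So we can fix $0<\varepsilon<\varepsilon_1/p$ such that $\vartheta=N/(p(\alpha+\varepsilon))$ is admissible in (\ref{Lth}). We insert (\ref{Lth}) into (\ref{ej}), first with exponent $\infty$ and then with exponent $\vartheta$. This yields
\[
\|e_j\|_{L^\infty(B_{1/2})}\le C2^{jp\alpha},\qquad\|e_j\|_{L^\vartheta(B_{1/2})}\le C2^{-jp\varepsilon}.
\]
Poincar\'e's inequality on the balls $B(z,2^{-j})$ gives
\[
|v(z)-\bar v|\le C+C\sum_{j\ge5}e_j(z)^{1/p}.
\]
We conclude by Lemma \ref{L4}, with $f_j=e_j^{1/p}$ and $\beta=\alpha$.\fin

\textbf{Proof of Theorem \ref{T3}.} Let $W$ be given by Lemma \ref{L5}. By Poincar\'e's inequality, in $B_{1/2}$,
\[
W\le C+C\sum_{j\ge4}f_j,\qquad f_j=\big(2^{j(N-2)}\mu_j\big)^{1/2}.
\]
Put $\beta=(N-2-2a)/2=p(\alpha+1)/2$. Under (\ref{H}) we have $s>N/(a+1)$, that is, $1-2/s>2\beta/N$. So (\ref{Lth}) applies with $\vartheta=\infty$, and with $\vartheta=N/(2(\beta+\varepsilon))$ for a small $\varepsilon>0$. These two estimates are the hypotheses of Lemma \ref{L4}. Hence $W$ is bounded in $L^{N/\beta,\infty}(B_{1/2})$. The result follows, since $|\nabla v|\le CW^{2/p}$ and $Np/(2\beta)=q_1$.\fin

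\textbf{Proof of Theorem \ref{T4}.} Let $v=\underline v_\lambda$, with $\lambda^*/2<\lambda<\lambda^*$. We recall from \cite{CaSa} why $v$ is stable. A minimizer of the energy among the functions between $0$ and $v$ solves (\ref{PV}), so it equals $v$. If $\xi$ is Lipschitz with compact support in $\{x\in\Omega:\nabla v\ne0\}$, then $v-\varepsilon|\xi|$ is admissible for small $\varepsilon>0$, because $v>0$ in $\Omega$. Expanding the energy to second order gives (\ref{stab}).

(i) We need a bound for $v$ in $W^{1,p}_{loc}(\Omega)$ that is independent of $\lambda$. Let $B$ be a ball with $8B\subset\Omega$. By Picone's inequality,
\[
\lambda\inf_B\big((1+g(v))/v\big)^{p-1}
\]
is at most the first Dirichlet eigenvalue of $-\Delta_p$ in $B$. Since $g$ is superlinear, $\inf_Bv$ is bounded. The weak Harnack inequality and the logarithmic estimate for positive supersolutions \cite[Chapter 3]{HKM} then bound a small power of $v$ in $L^1(2B)$, and $\nabla\log v$ in $L^p(2B)$. By H\"older's inequality, $\int_{2B}m^\varepsilon$ is bounded for some $\varepsilon>0$.

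Lemma \ref{L5}, Sobolev's inequality and scaling give
\[
\Big(\frac1{|B'|}\int_{B'}m^{N/(N-2)}\Big)^{(N-2)/N}\le\frac C{|B'|}\int_{2B'}m
\]
for every ball $B'$ with $2B'\subset\Omega$. In such a reverse H\"older inequality, the exponent $1$ on the right can be replaced by any positive exponent, see \cite[Lemma 3.38]{HKM}. Hence $\int_Bm$ is bounded. Together with the bound on a small power of $v$, this bounds $v$ in $W^{1,p}(B)$. We apply Theorems \ref{T2} and \ref{T3} in such balls and let $\lambda\nearrow\lambda^*$.

(ii) In a strictly convex domain, the moving plane method gives $\varepsilon,c_0>0$, depending only on $\Omega$, with the following property \cite[Proposition 3.1]{CasSa}. If $\operatorname{dist}(x,\partial\Omega)<\varepsilon$, then $v\ge v(x)$ on a subset of $\Omega$ of measure at least $c_0$. Choose a compact subset of $\Omega$ whose complement in $\Omega$ has measure less than $c_0/2$. The bounds in (i) on this compact set show that $v$ is bounded near $\partial\Omega$, uniformly in $\lambda$. By \cite{Li}, the same holds for $\nabla v$ in a smaller neighbourhood. Together with (i), this proves (ii).\fin

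\end{document}
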